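\documentclass[12pt]{amsart}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gB}{\mathcal B}
\newcommand{\gF}{\mathcal F}

\title{A Direct Proof of the Algebraic Revealed Preference Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Freer and Martinelli that their strong algebraic axiom characterizes choice by transitive preferences invariant under a group of transformations, and by complete ones when the group is ordered and the data are regular. The proof uses no extension theorem. Each budget defines a set-valued index, and comparing the indices lexicographically gives the preference. One of the two regularity assumptions turns out to be unnecessary.
\end{abstract}

\maketitle

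\section{Introduction}

Since \citet{samuelson1938}, revealed preference theory has asked which patterns of choice can come from maximizing a preference. \citet{richter1966} answered the question for abstract budgets, and \citet{afriat1967} for consumer demand. \citet{fm} answer it for preferences that are invariant under a group of transformations, a class that includes homothetic and quasilinear preferences.

\subsection*{Contribution}
We give a simpler proof of their main theorem, which has two parts. First, a data set is generated by a transitive invariant preference if and only if it satisfies the \emph{strong algebraic axiom of revealed preference}. Second, if the group is ordered and the data are regular, the preference can also be taken complete and monotone.

Our proof writes the preference down. For each budget, we form the set of alternatives revealed to be worse than what was chosen there. We then score an alternative by the set of transformations that take it outside this revealed worse set. Dominance in all scores proves the first part. When the group is ordered, any two scores for the same budget are nested, so lexicographic comparison is complete. This proves the second part.

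The argument cites no earlier result, and it needs less than the original one. Of the two regularity conditions we use only downward closure of budgets. The axiom of choice enters only to well-order the budgets, so it is not needed when they are finite or countable in number, however large the group and the space of alternatives. We also prove the companion results for the weak axiom. Their necessity direction requires a correction to the definition of weak rationalization, which we explain in Section~\ref{sec:prelim}.

\subsection*{Related literature}
Earlier proofs in this area follow \citet{szpilrajn1930}: they show that a missing comparison can be added to the revealed relation, and then pass to a maximal extension. \citet{demuynck2009} turns this into an extension theorem for closure operators. \citet{fm} introduce three such operators and verify his hypotheses. Their proofs take fifteen lemmas, and the hardest step analyzes a shortest cycle created by a new comparison. Our proof never adds a comparison, so this step does not arise.

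Other authors extend invariant relations without an order on the transformations. \citet{pruss2013} treats abelian groups, and \citet{cc2023} treat commuting families, both by Zorn's lemma. These results do not cover noncommutative ordered groups. \citet{cc2024} allow arbitrary families, but use a different axiom and a proof based on resolution in propositional logic.

The ingredients of our construction are old. Revealed worse sets appear in \citet{varian1982}. Representing an incomplete preference through its contour sets is standard \citep[see][]{evrenok2011}. Our scores are set-valued versions of the distance function \citep{deaton1979} and the benefit function \citep{luenberger1992}; \citet{munari2021} studies preferences defined by inclusion of similar sets. Lexicographic utility over a well-ordered index set appears in \citet{chipman1960}, and comparison at the first difference is a classical way of producing invariant orders on groups \citep[see][]{conrad1959}. What we add is the observation that, combined, these devices prove the whole theorem.

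\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:results} states the results and describes the construction. Section~\ref{sec:apps} illustrates it, and Section~\ref{sec:conclusion} concludes. The Appendix contains the full proofs.

\section{Preliminaries}
\label{sec:prelim}

\noindent
Fix a set $X$ of alternatives. A \emph{preference relation} is a reflexive relation $R\subseteq X\times X$. Transitivity and completeness are assumed only when stated.

\subsection{Theories about preferences.}
A \emph{theory} is a group $\gF$ of bijections of $X$ under composition. We write $I$ for the identity, $fg$ for $f\circ g$, and $g(S)$ for the image of a set $S$.

\begin{defn}
A relation $R$ is {\bf consistent with $\gF$} if $(f(x),f(y))\in R$ whenever $(x,y)\in R$ and $f\in\gF$.
\end{defn}

\subsection{Data and Rationalization.}
A \emph{data set} $(\gB,C)$ consists of a collection $\gB$ of subsets of $X$, called budgets, and a nonempty set $C(B)\subseteq B$ of choices for each $B\in\gB$. There is no restriction on cardinalities. Put
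$$
\max(B,R)=\{x\in B: (x,y)\in R \text{ for all } y\in B\}.
$$
We say that $R$ \emph{generates} the data if $C(B)=\max(B,R)$ for all $B\in\gB$. It \emph{strictly generates} them if, for all $B\in\gB$, $x\in C(B)$ and $y\in B$,
\begin{equation}
\label{eq:strict}
(x,y)\in R, \quad\text{and}\quad (y,x)\in R \text{ only if } y\in C(B).
\end{equation}
Since choice sets are nonempty, \eqref{eq:strict} implies that $R$ generates the data. The converse holds for transitive $R$, because an element of $B$ that is at least as good as a maximal one is then maximal too.

\begin{defn}
\label{def:rat}
A data set is {\bf rationalizable} if it is generated by a transitive preference relation consistent with $\gF$. It is {\bf weakly rationalizable} if it is strictly generated by a preference relation consistent with $\gF$. In either case we add {\bf completely} if the relation can be taken complete.
\end{defn}

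\noindent
In the weak case, \citet{fm} ask only that $R$ generate the data, but their necessity proof uses \eqref{eq:strict}. The difference matters.
\medskip

\noindent
{\bf Example:}
Take $X=\{a,b,c\}$ and $\gF=\{I\}$, and let $R$ contain every pair except $(b,c)$. This complete relation generates $C(\{a,b\})=\{a,b\}$ and $C(X)=\{a,c\}$. These choices violate the weak axiom below: $b$ is chosen when $a$ is available, and rejected when $a$ is chosen.
\medskip

\noindent
Thus the weak axiom is necessary only under a stronger definition, such as Definition~\ref{def:rat}. Its sufficiency, and everything we say about transitive relations, holds under both definitions.

\section{Results}
\label{sec:results}

\noindent
The axioms and the four propositions below are due to \citet{fm}, and we keep the numbering of their arXiv version. Propositions~\ref{prop:strong} and~\ref{prop:complete} are the main theorem.

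\subsection{Non-complete rationalization}
The weak axiom rules out a conflict between two observations.

\begin{defn}
The {\bf weak algebraic axiom of revealed preference (WAARP)} requires that, for all $B_1,B_2\in\gB$, $x_1\in C(B_1)$, $x_2\in C(B_2)$ and $f\in\gF$,
$$
f(x_2)\in B_1 \quad\text{implies}\quad f^{-1}(x_1)\notin B_2\setminus C(B_2).
$$
\end{defn}

\begin{prop}
\label{prop:weak}
WAARP is necessary and sufficient for weak rationalizability.
\end{prop}

\noindent
The strong axiom allows any finite number $n$ of observations, and WAARP is its case $n=2$.

\begin{defn}
The {\bf strong algebraic axiom of revealed preference (SAARP)} requires that, for all $n\ge2$, $B_1,\dots,B_n\in\gB$, $x_j\in C(B_j)$ and $f_1,\dots,f_{n-1}\in\gF$, if
$$
f_j(x_{j+1})\in B_j \quad\text{for } j=1,\dots,n-1,
$$
then\footnote{The definition in \citet{fm} prints $B_{j+1}$ for $B_j$ in the premise. Their discussion, proofs and applications use $B_j$.}
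$$
(f_1\cdots f_{n-1})^{-1}(x_1)\notin B_n\setminus C(B_n).
$$
\end{defn}

\begin{prop}
\label{prop:strong}
SAARP is necessary and sufficient for rationalizability.
\end{prop}

\noindent
The idea for sufficiency is as follows. Fix a budget $B$ and start from the rejected alternatives $B\setminus C(B)$. Whenever the set built so far contains a transform $g(x)$ of a point $x$ chosen from some budget $A$, add all of $g(A)$. Call the result $L_B$. Then SAARP guarantees that $L_B$ never reaches $C(B)$. We score an alternative $x$ by
$$
u_B(x)=\{f\in\gF: f(x)\notin L_B\}.
$$
A better alternative leaves $L_B$ under more transformations. Accordingly, we declare $x$ at least as good as $y$ when $u_B(x)\supseteq u_B(y)$ for every $B$.

\subsection{Complete Rationalization}
Without transitivity, completeness costs nothing. It suffices to declare $x$ at least as good as $y$ unless some transformed observation shows $y$ chosen and $x$ rejected.

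\begin{prop}
\label{prop:completeweak}
WAARP is necessary and sufficient for complete weak rationalizability.
\end{prop}

\noindent
With transitivity, more structure is used. A theory is \emph{ordered} if it carries a complete order $\le$ such that $f\le f'$ implies $gf\le gf'$ and $fg\le f'g$ for all $g\in\gF$. A relation $R$ is \emph{consistent with the ordered theory} if
$$
(x,y)\in R \text{ and } f\le f' \quad\text{imply}\quad (f'(x),f(y))\in R.
$$
Taking $f=f'$ shows that such a relation is consistent with $\gF$. A set $S\subseteq X$ is \emph{downward closed} if, for all $x\in X$,
$$
f'(x)\in S \text{ and } f\le f' \quad\text{imply}\quad f(x)\in S.
$$
\citet{fm} call a data set \emph{regular} if its budgets are downward closed and its chosen points lie on the border of their budgets. We drop the second condition, so the next statement contains theirs.

\begin{prop}
\label{prop:complete}
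Suppose that $\gF$ is ordered and every budget is downward closed. Then SAARP is necessary and sufficient for complete rationalizability, and the rationalizing relation can be taken consistent with the ordered theory.
\end{prop}

\noindent
The scores are the same as before. The set $L_B$ is now downward closed, so each $u_B(x)$ is an upper set of the ordered group, and any two upper sets are nested. Hence each budget ranks all the alternatives. We consult the budgets in a fixed order and follow the first one that is not indifferent.

\section{Applications}
\label{sec:apps}

\noindent
We describe what the construction gives for three classical theories.

\subsubsection*{Transitive Preferences}
Let $\gF=\{I\}$. Every set is downward closed, and $u_B(x)$ records only whether $x$ lies in $L_B$. Proposition~\ref{prop:complete} is then the theorem of \citet{richter1966}, and the preference compares strings of zeros and ones lexicographically.

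\subsubsection*{Homothetic Preferences}
Let $X=\R^\ell_+$, and let $\gF$ consist of the maps $x\mapsto\alpha x$ with $\alpha>0$, ordered by $\alpha$. A budget is downward closed if it is closed under shrinking toward the origin. The score $u_B(x)$ is the set of factors by which $x$ can be scaled to leave $L_B$.

\subsubsection*{Quasilinear Preferences}
Let $X=\R^\ell$ and $e=(1,0,\dots,0)$, and let $\gF$ consist of the maps $x\mapsto x+\alpha e$, ordered by $\alpha$. Now $u_B(x)$ is the set of money transfers that take $x$ out of $L_B$. The next example shows why we keep this set and not just its infimum.
\medskip

\noindent
{\bf Example:}
Let $\ell=2$ and $s(x)=x^1+x^2$. There is one budget, $B=\{x:s(x)\le0\}$, and $C(B)=\{0\}$. The point $\alpha e$ is rejected only if $\alpha<0$, and then $B+\alpha e\subseteq B\setminus\{0\}$. So $L_B=B\setminus\{0\}$ and
$$
u_B(x)=
\begin{cases}
[-s(x),\infty) & \text{if } x^2=0,\\
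(-s(x),\infty) & \text{otherwise.}
\end{cases}
$$
The preference ranks bundles by $s$ and breaks ties in favor of those with $x^2=0$. The infimum alone would not separate the chosen point from the rest of the budget line.

\section{Concluding remarks}
\label{sec:conclusion}

\noindent
One family of scores proves both parts of the theorem. The axiom keeps each revealed worse set away from the corresponding choices, the group structure makes comparisons of scores invariant, and the order makes scores comparable. The proof never uses $fg\le f'g$, so it applies unchanged to left-ordered groups. It does rely on downward closure, and therefore does not replace the results of \citet{pruss2013} and \citet{cc2023} for commuting transformations.

\appendix
\section{Proofs for Section \ref{sec:results}}

\subsection{Proof of Propositions \ref{prop:weak} and \ref{prop:completeweak}}
\begin{proof}
{\bf (Necessity)}
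Let $R$ be consistent with $\gF$ and satisfy \eqref{eq:strict}. Take $x_1\in C(B_1)$ and $x_2\in C(B_2)$ with $f(x_2)\in B_1$. Then $(x_1,f(x_2))\in R$, so $(f^{-1}(x_1),x_2)\in R$. By \eqref{eq:strict}, $f^{-1}(x_1)\notin B_2\setminus C(B_2)$.

\medskip
\noindent
{\bf (Sufficiency)}
Let $(x,y)\in R$ unless there are $g\in\gF$ and $B\in\gB$ with
$$
g(y)\in C(B) \quad\text{and}\quad g(x)\in B\setminus C(B).
$$
This relation is consistent with $\gF$ because $\gF$ is a group. Taking $g=I$ gives the second half of \eqref{eq:strict}. For the first half, let $A\in\gB$, $x\in C(A)$ and $y\in A$. If $g$ and $B$ as above existed, WAARP would fail for $B_1=A$, $B_2=B$, $x_1=x$, $x_2=g(y)$ and $f=g^{-1}$. So $(x,y)\in R$.

Finally, suppose that $(y,x)\notin R$. Then $g(x)\in C(B)$ and $g(y)\in B$ for some $g$ and $B$. Hence $(g(x),g(y))\in R$ by \eqref{eq:strict}, and $(x,y)\in R$. So $R$ is complete, and in particular reflexive.
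\end{proof}

\subsection{Proof of Proposition \ref{prop:strong}}
\begin{proof}
{\bf (Necessity)}
Let $R$ be transitive and consistent with $\gF$, and let it generate the data, so that \eqref{eq:strict} holds. Given sequences as in the premise of SAARP, put $g_1=I$ and $g_{j+1}=g_jf_j$. From $(x_j,f_j(x_{j+1}))\in R$ we get $(g_j(x_j),g_{j+1}(x_{j+1}))\in R$. By transitivity $(x_1,g_n(x_n))\in R$, so $(g_n^{-1}(x_1),x_n)\in R$. By \eqref{eq:strict}, $g_n^{-1}(x_1)\notin B_n\setminus C(B_n)$.

\medskip
\noindent
{\bf (Sufficiency)}
Fix $B\in\gB$. A \emph{chain} is a sequence of triples $(g_j,B_j,x_j)$, $j=1,\dots,n$, with $n\ge1$, $g_j\in\gF$, $B_j\in\gB$ and $x_j\in C(B_j)$, such that
$$
g_1(x_1)\in B\setminus C(B) \quad\text{and}\quad g_{j+1}(x_{j+1})\in g_j(B_j) \text{ for } j<n.
$$
Let $L_B$ be the union of $B\setminus C(B)$ and the sets $g_n(B_n)$ over all chains.

If $A\in\gB$, $x\in C(A)$ and $g(x)\in L_B$, then some chain ends in $(g,A,x)$: this triple either is a chain by itself or can be appended to one. Therefore
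\begin{equation}
\label{eq:closed}
x\in C(A) \text{ and } g(x)\in L_B \quad\text{imply}\quad g(A)\subseteq L_B.
\end{equation}
Moreover,
\begin{equation}
\label{eq:disjoint}
C(B)\cap L_B=\emptyset.
\end{equation}
Otherwise some chain ends in $(I,B,x)$ with $x\in C(B)$, and necessarily $n\ge2$. Put $f_j=g_j^{-1}g_{j+1}$. Then $f_j(x_{j+1})\in B_j$ and
$$
(f_1\cdots f_{n-1})^{-1}(x_1)=g_1(x_1)\in B_n\setminus C(B_n),
$$
contrary to SAARP.

Now let $u_B(x)=\{f\in\gF:f(x)\notin L_B\}$, and define
$$
R=\{(x,y): u_B(x)\supseteq u_B(y) \text{ for all } B\in\gB\}.
$$
This relation is reflexive and transitive. It is consistent with $\gF$ because
\begin{equation}
\label{eq:equiv}
u_B(g(x))=\{f:fg\in u_B(x)\}=u_B(x)\,g^{-1}.
\end{equation}
It remains to check \eqref{eq:strict}. Let $x\in C(A)$ and $y\in A$. By \eqref{eq:closed}, $f(x)\in L_B$ implies $f(y)\in L_B$ for all $f$ and $B$, so $(x,y)\in R$. If $y\notin C(A)$, then $y\in L_A$, while $x\notin L_A$ by \eqref{eq:disjoint}. So $I\in u_A(x)\setminus u_A(y)$, and $(y,x)\notin R$.
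\end{proof}

\subsection{Proof of Proposition \ref{prop:complete}}
\begin{proof}
Necessity follows from Proposition~\ref{prop:strong}. For sufficiency, keep $L_B$, $u_B$ and $R$ from the preceding proof.

\medskip
\noindent
{\bf (1) Scores are nested.}
We first show that $L_B$ is downward closed. It is a union of sets of the forms $g(A)$ and $B\setminus C(B)$, so it suffices to treat these. Let $f\le f'$.
\begin{itemize}
\item[--] Suppose $f'(x)\in g(A)$. Then $g^{-1}f'(x)\in A$ and $g^{-1}f\le g^{-1}f'$. Hence $g^{-1}f(x)\in A$, that is, $f(x)\in g(A)$.
\item[--] Suppose $f'(x)\in B\setminus C(B)$. The point $z=f(x)$ lies in $B$, and $h=f(f')^{-1}$ maps $B$ into $B$, both by downward closure. So $h(z)\in B$ and $h^{-1}(z)=f'(x)\in B\setminus C(B)$. If $z$ were in $C(B)$, this would violate WAARP with $B_1=B_2=B$ and $x_1=x_2=z$. Hence $f(x)\in B\setminus C(B)$.
\end{itemize}
Thus each $u_B(x)$ is an upper set: if it contains $f$, it contains every $f'\ge f$. As the order is complete, any two upper sets are nested.

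\medskip
\noindent
{\bf (2) The lexicographic relation rationalizes the data.}
Well-order $\gB$. Let $(x,y)\in R^*$ if $u_B(x)=u_B(y)$ for all $B$, or if $u_B(x)\supsetneq u_B(y)$ at the first $B$ where the two scores differ. By Step 1, $R^*$ is complete. By \eqref{eq:equiv}, it is consistent with $\gF$.

For transitivity, let $(x,y),(y,z)\in R^*$. If the three scores agree at every budget, then $(x,z)\in R^*$. If not, at the first $B$ where they do not all agree we have $u_B(x)\supseteq u_B(y)\supseteq u_B(z)$ with one inclusion strict, and again $(x,z)\in R^*$.

By definition $R\subseteq R^*$. If $(x,y)\in R$ and $(y,x)\notin R$, then the scores of $x$ and $y$ differ somewhere and every difference favors $x$, so $(y,x)\notin R^*$. Hence $R^*$ inherits \eqref{eq:strict} from $R$.

\medskip
\noindent
{\bf (3) It is consistent with the ordered theory.}
Let $(x,y)\in R^*$ and $f\le f'$. For every $g\in\gF$ we have $gf\le gf'$, so $gf\in u_B(y)$ implies $gf'\in u_B(y)$. By \eqref{eq:equiv}, this says $u_B(f'(y))\supseteq u_B(f(y))$ for every $B$. Hence $(f'(y),f(y))\in R^*$. Since also $(f'(x),f'(y))\in R^*$, transitivity gives $(f'(x),f(y))\in R^*$.
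\end{proof}

\end{document}
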